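\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\n}{\nabla}
\newcommand{\Bbt}{[\![t]\!]}
\renewcommand{\sp}{\mathfrak{sp}}
\newcommand{\Tr}{\operatorname{Trace}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\id}{\operatorname{id}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{introthm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newenvironment{pf}{\par\noindent\textsc{Proof}\hspace{1em}}
{\hfill\rule{6pt}{6pt}\par\vspace{.4\baselineskip}}

\title{Symplectic connections of Ricci type\\ on compact manifolds,\\
and their moduli space on $T^{2n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

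\begin{document}
\maketitle

\begin{abstract}
We prove that a symplectic connection of Ricci type on a compact manifold
of dimension $2n\ge4$ is locally symmetric. It is either flat or the
Levi-Civita connection of a pseudo-K\"ahler metric of constant non-zero
holomorphic sectional curvature, and the first real Pontryagin class
decides which.

In particular every connection of Ricci type on the torus $T^{2n}$ is flat.
We show that it is equivalent to an invariant connection, and so determine
the moduli space $\E/G$ of such connections modulo symplectomorphisms. The
corresponding statements also hold for formal curves through any connection
of Ricci type.
\end{abstract}

\section*{Introduction}

The curvature of a symplectic connection on a symplectic manifold
$(M,\omega)$ of dimension $2n\ge4$ is the sum of a part $E$, built from the
Ricci tensor, and a trace-free part $W$ \cite{V}. The connection is
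\textit{of Ricci type} when $W=0$. Locally there are many such connections
which are not locally symmetric \cite{BaC}, and all the local models are
known \cite{CGS,CS}. It is then natural to ask which of these models occur on a
compact manifold, and to describe the space $\E$ of connections of Ricci type
modulo the group $G$ of symplectomorphisms.

Cahen, Gutt, Horowitz and Rawnsley \cite{CGHR2} posed the second question
for the torus with an invariant symplectic form, and treated a formal version of it.
They proved that a formal curve in $\E$ through the standard flat connection
is flat and equivalent to a curve of invariant connections, and deduced that
analytic curves through the standard connection are flat. The earlier answers to
the first question require homogeneity \cite{CGHR1} or simple connectivity.
In particular, Cahen and Schwachh\"ofer \cite[Theorem D]{CS} showed that $\CP^n$ is the
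only compact simply connected example. Two related classes of connections are
known to be locally symmetric on all compact manifolds: preferred connections on
surfaces (Bourgeois and Cahen \cite{BC}), and those of positive definite Bochner--K\"ahler
metrics (see Bryant \cite{Br}).

In this paper we answer the first question with no further hypothesis, and the
second for the torus. Manifolds are connected and without boundary, connections are
smooth and not assumed complete, and $n\ge2$ throughout. We prove

\begin{introthm}\label{A}
Let $\n$ be a symplectic connection of Ricci type on a compact symplectic
manifold $(M,\omega)$ of dimension $2n\ge4$. Then $\n$ is locally symmetric.
More precisely, let $p_1(M)\in H^4(M,\R)$ be the first Pontryagin class.
\begin{enumerate}
\item If $p_1(M)=0$, then $\n$ is flat.
\item If $p_1(M)\ne0$, then the Ricci tensor is a pseudo-K\"ahler metric
of constant non-zero holomorphic sectional curvature. Its Levi-Civita connection is $\n$
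and its K\"ahler form is a constant multiple of $\omega$.
\end{enumerate}
\end{introthm}

Conversely, all the connections in 1 and 2 are of Ricci type. Indefinite metrics do occur,
since $SU(2,2k)/U(1,2k)$ has compact quotients \cite{K}. The theorem
fails for non-compact manifolds \cite{BaC}, and for compact orbifolds, where weighted
projective spaces give counterexamples \cite{CS}. It fails in dimension $2$, where $W$ always vanishes.

For the torus $T^{2n}=\R^{2n}/\Z^{2n}$ with an invariant form $\omega$, let $\n^0$
be the standard connection, let $\Gamma_\omega=GL(2n,\Z)\cap Sp(\R^{2n},\omega)$, and let $\CC$
be the cone of linear maps $B\colon\R^{2n}\to\sp(\R^{2n},\omega)$ such that
\[
B(X)Y=B(Y)X,\qquad B(X)B(Y)=0\qquad\mbox{for all }X,Y .
\]

\begin{introthm}\label{B}
Let $\omega$ be any symplectic form on $T^{2n}$ and $\n$ any connection of Ricci
type for $\omega$. Then $\n$ is flat and complete, and there is a diffeomorphism $\Phi$, acting
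trivially on homology, such that $\Phi^*\omega$ and $\Phi^*\n$ are
$T^{2n}$-invariant. When $\omega$ is invariant, $B\mapsto\n^0+B$ induces a bijection
\[
\CC/\Gamma_\omega\longrightarrow\E/G .
\]
\end{introthm}

A formal curve need not be the Taylor series of a curve in $\E$, so the following
extension of the main theorem of \cite{CGHR2} needs a further argument.

\begin{introthm}\label{C}
Let $\n^t$ be a formal curve of symplectic connections of Ricci type on a compact
symplectic manifold of dimension $2n\ge4$. Then $\n^tR^t=0$. If the initial connection
is flat, then $R^t=0$. On $T^{2n}$ with an invariant form, whatever the initial
connection, a formal curve of symplectomorphisms takes $\n^t$ to a formal curve of
flat invariant connections.
\end{introthm}

We also show that a compact non-flat example is $\CP^n$ if its fundamental group has no
non-abelian free subgroup, and that in dimension $4$ it is $\CP^2$ or a ball quotient.
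We do not prove completeness for general $M$. In the flat case this would be a case of the
Markus conjecture.

The paper is organised as follows. In \S\ref{s:tractor} we recall how a connection of Ricci
type gives a bundle of rank $2n+2$ with a parallel endomorphism $A$. In
\S\ref{s:nil} we show by a cohomological argument that, over a compact manifold, $A$ has rank one if it
is nilpotent. In \S\ref{s:compact} we deal with the remaining cases by studying the
extrema of certain functions, and prove Theorem~\ref{A}. The torus is treated in
\S\ref{s:torus}, and formal curves in \S\ref{s:formal}.

\section{Ricci Type Curvature and the Tractor Bundle}\label{s:tractor}

We follow the conventions of \cite{CGHR2}. Thus $R(X,Y)=[\n_X,\n_Y]-\n_{[X,Y]}$ and
$r(X,Y)=\Tr[Z\mapsto R(X,Z)Y]=\omega(X,\rho Y)$. Put
\[
\sigma=\frac{\rho}{2n+2},\qquad s(X,Y)=\omega(X,\sigma Y).
\]
The tensor $s$ is symmetric, and $\n$ is of Ricci type when
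\begin{equation}\label{e1}
R(X,Y)Z=2\omega(X,Y)\sigma Z+\omega(X,Z)\sigma Y-\omega(Y,Z)\sigma X+s(X,Z)Y-s(Y,Z)X .
\end{equation}

\begin{lem}[\cite{CGHR1}; see also {\cite[\S1]{CGHR2}}]\label{l:id}
If $\n$ is of Ricci type, there are a vector field $v$ and a function $\varphi$ such that
\begin{eqnarray}
(\n_X\sigma)Z&=&\omega(v,Z)X+\omega(X,Z)v,\label{e2}\\
\n_Xv&=&\sigma^2X-\varphi X,\label{e3}\\
d\varphi(X)&=&-2s(v,X).\label{e4}
\end{eqnarray}
\end{lem}

In the notation of \cite{CGHR2}, $v$ and $\varphi$ are $-\overline u$ and $b$ divided by
$(2n+1)(2n+2)$.

The next construction is due to Cahen, Gutt and Schwachh\"ofer \cite{CGS}. We use it in the
vector bundle form of Eastwood and Slov\'ak \cite{ES}. Let
\[
V=\R e\oplus TM\oplus\R e'
\]
carry the symplectic form $\Omega$ for which $\Omega(e,e')=1$, $\Omega|_{TM}=\omega$, and
$TM$ is orthogonal to $e$ and $e'$. Define an endomorphism $A$ and a connection $D$ by
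\[
Ae=e',\qquad AX=-\sigma X+\omega(v,X)e,\qquad Ae'=v+\varphi e,
\]
\[
D_Xe=X,\qquad D_XY=\n_XY+s(X,Y)e-\omega(X,Y)e',\qquad D_Xe'=AX .
\]
One sees at once that $D\Omega=0$ and that $A$ is a section of $\sp(V)$. So
\[
Q(y,y')=\Omega(y,Ay')
\]
is a symmetric form on $V$, and
\begin{equation}\label{eQ}
Q(e,e)=1,\qquad Q(e,X)=Q(e,e')=0,\qquad Q(X,Y)=-s(X,Y).
\end{equation}

\begin{lem}[\cite{CGS}]\label{l:tractor}
We have $DA=0$, and the curvature of $D$ is $R^D=-2\,\omega\otimes A$.
\end{lem}

\begin{pf}
We recall the computation. By definition $(D_XA)e=0$, and
\begin{eqnarray*}
(D_XA)Z&=&-(\n_X\sigma)Z+\omega(v,Z)X+\omega(X,Z)v+\omega(\n_Xv-\sigma^2X+\varphi X,Z)e,\\
(D_XA)e'&=&\n_Xv-\sigma^2X+\varphi X+(d\varphi(X)+2s(v,X))e .
\end{eqnarray*}
Both vanish by Lemma~\ref{l:id}. Since $\n$ has no torsion and $s$ is symmetric,
$R^D(X,Y)e=-2\omega(X,Y)e'$. It follows that $R^D(X,Y)Z$ has no component along $e'$. Its
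component in $TM$ is
\[
R(X,Y)Z+s(Y,Z)X-s(X,Z)Y+\omega(Y,Z)\sigma X-\omega(X,Z)\sigma Y,
\]
which is $2\omega(X,Y)\sigma Z$ by (\ref{e1}). Its component along $e$ is
\[
(\n_Xs)(Y,Z)-(\n_Ys)(X,Z)-\omega(Y,Z)\omega(v,X)+\omega(X,Z)\omega(v,Y),
\]
which is $-2\omega(X,Y)\omega(v,Z)$ by (\ref{e2}). Thus $R^D+2\omega\otimes A$ vanishes on $e$
and on $TM$. It commutes with the parallel endomorphism $A$, so it also vanishes on $e'=Ae$.
\end{pf}

In particular $Q$ is parallel. The Jordan type of $A$ and the signature of $Q$ are therefore the same at all points.

\section{A Cohomological Obstruction}\label{s:nil}

The result of this section does not involve the section $e$, and this will allow us to apply it to formal curves.
Its proof is in the spirit of the theorem of Goldman and Hirsch \cite{GH} on orbits of
the algebraic hull of an affine holonomy group, and of Morita's obstructions for
non-reductive homogeneous spaces \cite{Mo}.

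\begin{prop}\label{p:nil}
Let $(M,\omega)$ be a compact symplectic manifold of dimension $2n$. Let $V$ be a complex vector
bundle of rank $2n+2$ over $M$ with a complex bilinear symplectic form $\Omega$. Suppose that $D$ is a
connection preserving $\Omega$, with curvature $-2\,\omega\otimes A$, where $A$ is parallel and
nilpotent. Then $\rank A\le1$.
\end{prop}

\begin{pf}
Suppose that $k=\rank A\ge2$. We shall show that $\omega^n$ is exact, which is impossible.

Fix a fibre $(V_0,\Omega_0,A_0)$ and let $Z$ be the centraliser of $A_0$ in $Sp(V_0)$.
As $\Omega$ and $A$ are parallel, $D$ comes from a connection on a principal $Z$-bundle.
Write $Z=L\ltimes U$, where $U$ is the unipotent radical and $L$ is a subgroup whose algebraic
representations are completely reducible \cite{Mos}. The subgroup $\exp\C A_0$ is connected,
unipotent and central, so $A_0$ lies in the Lie algebra $\mathfrak u$ of $U$.

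Since $Z/L$ is contractible, the structure group reduces to $L$. After such a reduction,
$D=D'+a$, where $D'$ is an $L$-connection and $a$ is a $1$-form with values in the bundle of Lie algebras
associated with $\mathfrak u$. The components of the curvature in the Lie algebra of $L$ and in the ideal
$\mathfrak u$ give
\begin{equation}\label{e:MC}
R^{D'}=0,\qquad d^{D'}a+a\wedge a=-2\,\omega\otimes A,
\end{equation}
where $(a\wedge a)(X,Y)=[a(X),a(Y)]$. Both $\Omega$ and $A$ are parallel for $D'$.

Let $\mathcal P^j$ be the bundle of homogeneous polynomials of degree $j$ on the fibres of $V$.
It is flat for $D'$, and $q(y)=\Omega(y,Ay)$ is a parallel section of $\mathcal P^2$. Define
forms $\alpha$ and $\beta$ with values in $\mathcal P^2$ by
\[
\alpha(X)(y)=\Omega(y,a(X)y),\qquad\beta(X,Y)(y)=\Omega(a(X)y,a(Y)y).
\]
Since $\Omega(y,[a(X),a(Y)]y)=-2\beta(X,Y)(y)$, equation (\ref{e:MC}) gives
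$\beta=q\,\omega+\frac12d^{D'}\alpha$. Now $(d^{D'})^2=0$ and $q\,\omega$ is closed. So there is a
$(2n-1)$-form $\eta$ with values in $\mathcal P^{2n}$ such that
\begin{equation}\label{e:beta}
\beta^n=q^n\omega^n+d^{D'}\eta .
\end{equation}

We claim that $\beta^n=0$. Work at one point of $M$. By Engel's theorem there is a vector
$z\ne0$ annihilated by $\mathfrak u$. For $\xi\in\mathfrak u$ and any vector $y$ we have
$\Omega(\xi y,z)=0$. We also have $\Omega(\xi y,Ay)=0$, because $\xi$ and $A$ are commuting elements of
$\sp(V)$. Since $k\ge2$, the vectors $z$ and $Ay$ are independent for a dense set of $y$. They then
span an isotropic plane $I$, and all the vectors $a(X)y$ lie in $I^\perp$. The restriction of $\Omega$ to
$I^\perp$ has rank $2n-2$, so the $n$-th power of the $2$-form $\beta(\cdot,\cdot)(y)$ vanishes.
The claim follows by density.

Finally choose an $L$-invariant complement to $\ker A_0$. It defines a $D'$-parallel
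subbundle $F\subset V$ of rank $k$ on which $q$ is non-degenerate. Let $\Delta$ be the
Laplacian of $q|_F$, acting on polynomials on the fibres of $F$. Then $p\mapsto\Delta^n(p|_F)$ is a
$D'$-parallel linear form on $\mathcal P^{2n}$. Its value on $q^n$ is
\[
c=\prod_{j=1}^n2j\,(2j+k-2)\ne0 .
\]
Applying it to (\ref{e:beta}) shows that $c\,\omega^n$ is exact.
\end{pf}

\section{Ricci Type Connections on Compact Manifolds}\label{s:compact}

In this section $M$ is compact, $\n$ is of Ricci type, and $V,D,A,Q$ are as in \S\ref{s:tractor}.
Critical points of curvature invariants also play a central part in \cite{BC} and \cite{Br}.
The point here is that a Hessian at one point determines the sign of a parallel form on the whole of $V$.

\begin{lem}\label{l:max}
Let $N$ be a parallel section of $\sp(V)$ which commutes with $A$. Put
$q=\Omega(\cdot,N\cdot)$ and $h=q(e,e)$.
\begin{enumerate}
\item At a critical point of $h$ with critical value $c$, the vectors $e$ and $e'$ are in the kernel of
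$q-cQ$, and the Hessian of $h$ is the restriction of $2(q-cQ)$ to $TM$.
\item Either $N$ is a constant multiple of $A$, or $Q$ is positive semi-definite.
\end{enumerate}
\end{lem}

\begin{pf}
As $N$ and $A$ are commuting elements of $\sp(V)$, we have $q(e,e')=\Omega(e,NAe)=0$. Since $q$ is parallel,
$dh(Y)=2q(e,Y)$ and, by (\ref{eQ}),
\[
(\n_Xdh)(Y)=2q(X,Y)+2s(X,Y)h=2(q-hQ)(X,Y).
\]
At a critical point, $(q-cQ)(e,\cdot)$ vanishes on $e$, $TM$ and $e'$. Thus $(N-cA)e=0$, and then
$(N-cA)e'=A(N-cA)e=0$. This proves 1.

Let $c_-$ and $c_+$ be the minimum and the maximum of $h$. By 1, $q-c_-Q\ge0$ on one fibre of $V$ and
$q-c_+Q\le0$ on one fibre. These forms are parallel, so
\[
c_-Q\le q\le c_+Q
\]
everywhere. If $c_-=c_+$ then $N=c_+A$, and otherwise $Q\ge0$.
\end{pf}

\begin{lem}\label{l:fit}
The endomorphism $A$ is either nilpotent or invertible.
\end{lem}

\begin{pf}
Suppose that it is neither. The decomposition of $V$ into the kernel and the image of $A^{2n+2}$
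is parallel and $\Omega$-orthogonal. Let $P$ be the projection on the kernel and $2k$ its rank,
so that $0<k<n+1$. The endomorphism $N=AP$ satisfies the hypotheses of Lemma~\ref{l:max}, with
$q=Q(P\cdot,P\cdot)$ and $h=Q(e,Pe)$. Its rank $l$ satisfies $l<2k$, since $A$ is nilpotent on the image of~$P$.

We have $\Omega(e,Pe)=\Omega(Pe,Pe)=0$ and $\Omega(Pe,e')=h$, so
\[
Pe=he+w
\]
for a vector field $w$ on $M$. The component in $TM$ of the identity $D_X(Pe)=PX$ is
$hX+\n_Xw=(PX)_{TM}$. The $e'$-component of $Pe'$ is $\Omega(e,APe)=h$. Hence
$2k=\Tr P=2h+2nh+\dv w$, the divergence being taken with respect to $\omega^n$. Also
$dh(w)=2Q(Pe,Pe-he)$. Thus
\begin{equation}\label{e:div}
\dv w=2k-2(n+1)h,\qquad dh(w)=2h(1-h).
\end{equation}
By the second equation, the only possible critical values of $h$ are $0$ and $1$. If $h$ were constant,
$\dv w$ would be a non-zero constant, which is impossible on a compact manifold. So $h$ has minimum
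$0$ and maximum $1$.

Let $m$ be a zero of $h$. By Lemma~\ref{l:max}, $q\ge0$ and the Hessian of $h$ at $m$ has rank $l$.
Since $q$ has constant rank $l$, near $m$ we can write $h=y_1^2+\dots+y_l^2$ with smooth
functions $y_i$, and $l\ge1$. The $y_i$ vanish at $m$. The Hessian is $2\sum dy_i^2$, so the $dy_i$
are independent there. Consequently $h^{-p}$ is not integrable for $p=l/2$.

On the other hand $p<k$, and for $\epsilon>0$ equation (\ref{e:div}) gives
\begin{eqnarray*}
\dv\left((h+\epsilon)^{-p}w\right)
&=&2(h+\epsilon)^{-p}\left(k-(n+1)h-p\,\frac{h(1-h)}{h+\epsilon}\right)\\
&\ge&2(h+\epsilon)^{-p}\left(k-p-(n+1)h\right).
\end{eqnarray*}
Put $\delta=(k-p)/(2n+2)$. The last expression is at least $(k-p)(h+\epsilon)^{-p}$ where $h\le\delta$, and
it is bounded independently of $\epsilon$ where $h>\delta$. A divergence has integral zero, so
$\int_{h\le\delta}(h+\epsilon)^{-p}\,\omega^n$ stays bounded as $\epsilon\to0$. By monotone convergence
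$h^{-p}$ is integrable, a contradiction.
\end{pf}

The next lemma adapts the holonomy bundle construction used for simply connected manifolds in
\cite{CGS,CS}.

\begin{lem}\label{l:def}
If $Q$ is positive definite, then $A^2=-\lambda^2\id$ for a constant $\lambda>0$.
\end{lem}

\begin{pf}
Fix a fibre $(V_0,\Omega_0,A_0)$. The centraliser $K$ of $A_0$ in $Sp(V_0)$ preserves
$Q_0$, so it is compact. Let $\mathcal F$ be the compact principal $K$-bundle of isomorphisms
$f\colon V_0\to V_m$, $m\in M$, which respect $\Omega$ and $A$. The connection $D$ gives a horizontal distribution
$\mathcal H$ on $\mathcal F$. Let $\xi$ be the fundamental vector field of $A_0$. By
Lemma~\ref{l:tractor}, the distribution $\mathcal H\oplus\R\xi$ is integrable.

Consider the map $\pi(f)=f^{-1}e$ from $\mathcal F$ to the unit sphere $S^{2n+1}$ of $Q_0$. Its differential
sends the horizontal lift of $X$ to $f^{-1}X$, and $\xi$ to $-f^{-1}e'$. It therefore maps
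$\mathcal H\oplus\R\xi$ isomorphically onto the tangent spaces of the sphere. Pull back the round metric to this
distribution. As $\mathcal F$ is compact, each leaf $\mathcal L$ is complete. Hence the local isometry
$\pi\colon\mathcal L\to S^{2n+1}$ is a covering, and so a diffeomorphism.

This diffeomorphism takes the flow of $\xi$ to $\exp(-tA_0)$. Since $K$ acts freely on $\mathcal F$, all the
orbits of $\exp tA_0$ on the sphere have the same group of periods. Now $A_0$ is invertible and
skew-symmetric for $Q_0$. A pair of eigenvalues $\pm i\lambda$ gives an orbit with group of periods
$(2\pi/\lambda)\Z$. So there is only one such pair.
\end{pf}

The three lemmas and Proposition~\ref{p:nil} now determine $A$.

\begin{thm}\label{t:main}
Either $\n$ is flat, or $A^2=-\lambda^2\id$ for a constant $\lambda>0$. In the second case $\n$ is as in
part 2 of Theorem~\ref{A}, and
\[
p_1(M)=\frac{(n+1)\lambda^2}{\pi^2}\,[\omega]^2\ne0 .
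\]
\end{thm}

\begin{pf}
If $A$ is nilpotent, Proposition~\ref{p:nil}, applied to $V\otimes\C$, shows that the image of $A$ is
spanned by $Ae=e'$. Hence $\sigma=0$, and $\n$ is flat by (\ref{e1}).

Otherwise $A$ is invertible, by Lemma~\ref{l:fit}. Apply Lemma~\ref{l:max} to $N=A^3$. Either
$A^2=c\,\id$ with $c\ne0$, or $Q$ is positive definite, and then Lemma~\ref{l:def} gives the same
conclusion. We exclude $c>0$ by an argument which goes back to Benoist and Labourie \cite{BL}. If $c>0$, then
$\ker(A-\sqrt c)$ is a parallel real subbundle of rank $n+1$, and its determinant has curvature
$-2(n+1)\sqrt c\,\omega$. But the curvature of a real line bundle is exact, and $\omega$ is not. So
$c=-\lambda^2$ with $\lambda>0$.

From $A^2e=v+\varphi e$ we get $v=0$ and $\varphi=-\lambda^2$. By (\ref{e2}) and (\ref{e3}),
$J=\sigma/\lambda$ is a parallel complex structure. Thus $g=\omega(\cdot,J\cdot)$ is a parallel
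pseudo-K\"ahler metric, and $r=(2n+2)\lambda g$. Equation (\ref{e1}) gives
\[
R(X,JX)JX=-4\lambda\,g(X,X)X,
\]
so $g$ has constant holomorphic sectional curvature $-4\lambda$. Finally, $p_1(M)=p_1(V)$ is represented by
$-\frac1{8\pi^2}\Tr(R^D\wedge R^D)=(n+1)\lambda^2\omega^2/\pi^2$. This class is not zero because $n\ge2$.
\end{pf}

A flat connection has vanishing real Pontryagin classes, so Theorem~\ref{A} is proved.

Rankin and Terek \cite{RT} have shown that $\n W=0$ implies $W=0$ or $\n R=0$. Combined with their result,
Theorem~\ref{A} shows that on a compact manifold $\n W=0$ already implies $\n R=0$.

We give two further consequences. In the non-flat case $A/\lambda$ is a complex structure on $V$. For it $Q$ is
Hermitian, and $R^D$ is the scalar $-2i\lambda\omega$. If $Q$ is positive definite, then by (\ref{eQ}) $-g$ is a
K\"ahler metric of constant positive holomorphic sectional curvature. In that case $M$ is covered by $\CP^n$, and
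$M=\CP^n$ because every automorphism of $\CP^n$ has a fixed point.

\begin{cor}
If $\pi_1(M)$ has no non-abelian free subgroup, then either $\n$ is flat, or $M=\CP^n$ and $\n$ is the
Fubini--Study connection.
\end{cor}

\begin{pf}
Suppose that $\n$ is not flat, and let $Q$ have Hermitian signature $(p+1,n-p)$. The holonomy group of $D$
modulo scalars is a linear quotient of $\pi_1(M)$, so it is virtually solvable by the Tits alternative \cite{T}.
After passing to a finite cover, the holonomy group lies in a closed connected solvable subgroup $S$ of
$U(p+1,n-p)$.

Reduce the structure group to a maximal compact subgroup of $S$, which is a torus. Then $V$ splits into
$Q$-orthogonal line bundles. By Lie's theorem $S$ preserves a complete flag, and our line bundles
are isomorphic to the successive quotients of the corresponding parallel flag. Hence each has real Chern class
$\lambda[\omega]/\pi$. Since $Q(e,e)=1$, the projection of $e$ on the sum of the $p+1$ positive line bundles
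vanishes nowhere. So $[\omega]^{p+1}=0$, whence $p=n$ and $Q$ is positive definite.
\end{pf}

\begin{cor}
If $\dim M=4$ and $\n$ is not flat, then $M$ is $\CP^2$ or a compact quotient of the complex hyperbolic plane,
with its Levi-Civita connection.
\end{cor}

\begin{pf}
We must exclude a metric $g$ of complex signature $(1,1)$. In that case $\omega^2$ is negative for the complex
orientation. With the complex structure $-A/\lambda$, the bundle $V$ is the sum of $(TM,J)$ and a trivial
line bundle, and its curvature is scalar. Hence $c_2(M)=3\lambda^2[\omega]^2/\pi^2$ is negative. By the
Enriques--Kodaira classification \cite[Chapter VI]{BHPV}, $M$ is birationally ruled. A general fibre $C$ is a
sphere with $c_1(M)\cdot C=2$. But $V|_C$ is projectively flat, so it is a sum of three isomorphic line bundles.
Thus $3$ divides $c_1(M)\cdot C$, a contradiction.
\end{pf}

\section{The Moduli Space on the Torus}\label{s:torus}

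Let $\omega$ be an invariant symplectic form on $T^{2n}$. The invariant symplectic connections are the
$\n^B=\n^0+B$, where $B\colon\R^{2n}\to\sp(\R^{2n},\omega)$ is linear and $B(X)Y=B(Y)X$. By
\cite[\S1]{CGHR2}, $\n^B$ is of Ricci type if and only if $B\in\CC$, and it is then flat.

The condition $B(X)B(Y)=0$ says that the vectors $B(X)Y$ span an isotropic subspace. So if $B$ is viewed as an
element of $S^3\R^{2n}$, then $\CC$ is the union of the spaces $S^3\Lambda$, with $\Lambda$ Lagrangian. This description is due to
Baues and Cort\'es \cite{BaCo}. A generic element of $S^3\Lambda$ determines $\Lambda$, so
$\dim\CC=n(n+1)(n+5)/6$.

We shall use the following theorem of Fried, Goldman and Hirsch \cite[Theorem A]{FGH}: \textit{a compact
flat affine manifold with nilpotent affine holonomy group and a parallel volume form is complete, and its
linear holonomy is unipotent.}

\begin{prop}\label{p:torus}
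Let $\omega$ be any symplectic form on $T^{2n}$ and let $\n$ be of Ricci type. Then $\n$ is flat and complete, and
$\Phi^*\omega$ and $\Phi^*\n$ are invariant for some diffeomorphism $\Phi$ acting trivially on homology.
If $\omega$ is invariant, then $\Phi\in G$.
\end{prop}

\begin{pf}
The torus is parallelisable, so $\n$ is flat by Theorem~\ref{A}. The volume form $\omega^n$ is parallel. By the
theorem just quoted, $(T^{2n},\n)$ is the quotient of the affine space $\R^{2n}$ by a group
$\Gamma\cong\Z^{2n}$ of unipotent affine maps, and $\omega$ lifts to a constant form.

The logarithms of the elements of $\Gamma$ commute. They span the Lie algebra of a connected abelian unipotent
group $H\supset\Gamma$ of affine symplectic maps, with $\dim H\le2n$. As in \cite{FGH}, $H$ is simply transitive.
Indeed, an orbit of a connected unipotent group is a closed contractible submanifold. The group $\Z^{2n}$ acts
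freely and properly on it, so it has dimension $2n$ and is the whole space. The orbit map $H\to\R^{2n}$ is then a
covering, and hence a diffeomorphism.

We obtain a diffeomorphism from $H/\Gamma$ to $T^{2n}$ which pulls $\omega$ and $\n$ back to invariant objects.
Identify $H$ with $\R^{2n}$ in such a way that $\Gamma=\pi_1(T^{2n})$ is identified with $\Z^{2n}$ as usual. The resulting
diffeomorphism $\Phi$ acts trivially on $H_1$, and so on all homology and cohomology. If $\omega$ is invariant, then
$\Phi^*\omega$ and $\omega$ are cohomologous invariant forms, so they are equal.
\end{pf}

\begin{prop}\label{p:equiv}
Let $\omega$ be invariant and $B,B'\in\CC$. Then $\n^B$ and $\n^{B'}$ are equivalent under $G$ if and only if
$B'=C\cdot B$ for some $C\in\Gamma_\omega$.
\end{prop}

\begin{pf}
The condition is clearly sufficient. For the converse we use the polynomial maps of \cite[\S5]{CGHR2}.
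The map $\kappa_B(x)=x+\frac12B(x)x$ has inverse $\kappa_{-B}$. It satisfies
$\partial_X\partial_Y\kappa_B=B(X)Y=\partial_{B(X)Y}\kappa_B$ for constant $X,Y$, so it is a global affine
chart for the lift of $\n^B$ to $\R^{2n}$.

Let $\psi\in G$ take $\n^B$ to $\n^{B'}$, and let $\widetilde\psi$ be a lift of $\psi$. Then
$\kappa_{B'}\circ\widetilde\psi\circ\kappa_{-B}$ is affine, so $\widetilde\psi$ is polynomial. If
$C\in GL(2n,\Z)$ is the action of $\psi$ on $\pi_1(T^{2n})$, then $\widetilde\psi-C$ is a periodic polynomial, hence a
constant. Therefore $C\in\Gamma_\omega$ and $B'=C\cdot B$.
\end{pf}

Propositions \ref{p:torus} and \ref{p:equiv} together prove Theorem~\ref{B}.

\section{Formal Curves}\label{s:formal}

Let $M$ be compact and let $\n^t=\n+\sum_{k\ge1}t^kS^{(k)}$ be a formal curve of symplectic connections of Ricci
type. Lemma~\ref{l:id} holds for formal curves \cite[\S2]{CGHR2}, and hence so does Lemma~\ref{l:tractor}.
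On the fixed bundle $(V,\Omega)$ we thus have formal series $D^t$ and $A^t$, with constant terms $D$ and $A$,
such that $D^tA^t=0$ and $R^{D^t}=-2\omega\otimes A^t$.

\begin{lem}\label{l:char}
The characteristic polynomial of $A^t$ is that of $A$.
\end{lem}

\begin{pf}
Since $A^t$ is parallel, $\tau_k=\Tr(A^t)^k$ belongs to $\R\Bbt$. Differentiating the curvature in $t$ gives
$-2\omega\otimes\dot A^t=d^{D^t}\dot D^t$. Multiply by $(A^t)^{k-1}$ and take the trace:
\[
-\frac2k\,\dot\tau_k\,\omega=d\,\Tr\left((A^t)^{k-1}\dot D^t\right).
\]
As $\omega$ is not exact, $\dot\tau_k=0$ for all $k\ge1$.
\end{pf}

\begin{prop}\label{p:formal}
We have $\n^tR^t=0$. If $\n$ is flat, then $R^t=0$.
\end{prop}

\begin{pf}
Suppose first that $\n$ is not flat, so that $A^2=-\lambda^2\id$. By Lemma~\ref{l:char},
$(A^t)^2+\lambda^2\id$ is nilpotent. If it is not zero, let $T$ be its first non-zero coefficient. Then $T$ is
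nilpotent, $D$-parallel and self-adjoint for $\Omega$, and it commutes with $A$. Apply Lemma~\ref{l:max} to $N=AT$.
Either $T$ is a scalar, or $T$ is self-adjoint for the positive definite form $Q$. In both cases the nilpotent
$T$ vanishes, a contradiction. So $(A^t)^2=-\lambda^2\id$. This gives $v^t=0$, and $\n^tR^t=0$ follows from
(\ref{e1}) and (\ref{e2}).

Now suppose that $\n$ is flat. Then $\sigma$, $v$ and $\varphi$ vanish, so $A$ is nilpotent, and by
Lemma~\ref{l:char} so is $A^t$. Assume that $\sigma^t\ne0$ at a point $m$. Then $A^t_m$ has a non-zero
$2\times2$ minor. We shall specialise the formal bundle to a complex one which contradicts
Proposition~\ref{p:nil}.

Take a finite cover $(U_i)$ of $M$ whose non-empty intersections are contractible. Choose $1$-forms $\theta_i$ on $U_i$ with
$d\theta_i=\omega$, and functions $f_{ij}$ on $U_i\cap U_j$ with $df_{ij}=\theta_i-\theta_j$. On triple
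intersections the functions $f_{ik}-f_{ij}-f_{jk}$ are real constants $\nu_{ijk}$.

On $U_i$ the formal connection $D^t+2\theta_iA^t$ is flat and preserves $\Omega$ and $A^t$. Solving order by order, we
find a formal parallel frame for it. We take as initial value the $D^t$-parallel transport of a fixed symplectic
basis of $V_m$. In all these frames $\Omega$ is standard and $A^t$ has the same constant matrix $N$, with entries in
$\R\Bbt$. The connection form of $D^t$ on $U_i$ is $-2\theta_iN$. The transition functions $g_{ij}$ are symplectic,
commute with $N$, and satisfy $dg_{ij}=2(\theta_i-\theta_j)Ng_{ij}$. So
\[
g_{ij}=\exp(2f_{ij}N)\,c_{ij}
\]
with constant matrices $c_{ij}$ over $\R\Bbt$, and
\begin{equation}\label{e:sys}
\begin{array}{c}
N\in\sp,\qquad N^{2n+2}=0,\qquad c_{ij}\in Sp,\qquad c_{ij}N=Nc_{ij},\\[4pt]
c_{ij}c_{jk}=\exp(2\nu_{ijk}N)\,c_{ik}.
\end{array}
\end{equation}
The exponentials are finite sums. Hence (\ref{e:sys}) is a finite system of polynomial equations, with real
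coefficients, in the entries of $N$ and the $c_{ij}$. It has a solution in the integral domain $\C\Bbt$ at which a
certain $2\times2$ minor of $N$ is not zero. This minor is therefore not in the radical of the ideal of the system.
By the Nullstellensatz there is a solution in $\C$ with $\rank N\ge2$.

For this solution, the transition functions $\exp(2f_{ij}N)c_{ij}$ and the connection forms $-2\theta_iN$ define a complex
symplectic bundle of rank $2n+2$ with a connection. Its curvature is $-2\omega\otimes N$, with $N$ parallel and
nilpotent. This contradicts Proposition~\ref{p:nil}. So $\sigma^t=0$, and $R^t=0$.
\end{pf}

It remains to put a curve on the torus in invariant form. We use the recursion of \cite[\S\S3--4]{CGHR2},
with $\n^0$ replaced by $\n^B$.

\begin{prop}
Let $M=T^{2n}$ with $\omega$ invariant. There is a formal curve of symplectomorphisms $\psi_t$ such that
$\psi_t\cdot\n^t$ is flat and invariant.
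\end{prop}

\begin{pf}
By Theorem~\ref{B} we may assume that $\n=\n^B$ with $B\in\CC$. By Proposition~\ref{p:formal}, $R^t=0$.

Say that a tensor field has mean zero if its average under translations vanishes. A $d^\n$-closed tensor-valued
$1$-form of mean zero is the covariant derivative of a tensor of mean zero. This is clear for $B=0$. In general the
$B(X)$ act on tensors as commuting nilpotent operators. So each tensor bundle has an invariant parallel filtration
with trivial connections on the quotients, and the assertion follows by induction along the filtration.

Suppose that $S^{(1)},\dots,S^{(k-1)}$ are invariant. The equation $R^t=0$ at order $k$ shows that $d^\n S^{(k)}$ is invariant.
Let $S$ be the difference between $S^{(k)}$ and its average, viewed through $\omega$ as a symmetric $3$-tensor. Then
$d^\n S=0$, so $S=\n\beta$ with $\beta$ a symmetric $2$-tensor of mean zero. The symmetry of $S$ gives $d^\n\beta=0$,
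so $\beta=\n\alpha$ with $\alpha$ a $1$-form of mean zero. The symmetry of $\beta$ gives $d\alpha=0$, so $\alpha=df$.
Hence $S=\n^3f$.

Since $\n$ is flat, its Lie derivative along the Hamiltonian vector field $X_f$ is $\n^2X_f$, which corresponds to
$\n^3f$. Acting by $\exp(-t^kX_f)$ therefore leaves the terms of order less than $k$ unchanged and replaces $S^{(k)}$ by its
average. The infinite composition of these transformations is a well-defined formal series, and it is the required $\psi_t$.
\end{pf}

This completes the proof of Theorem~\ref{C}.

\end{document}
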